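\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pe}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fQ}{\overline{\mathfrak Q}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ua}{\underline\alpha}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trk}{trk}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem*{Thm*}{Main Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
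\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Rem*}{Remark}

\title[Semistability for the Hilbert compactification]
{A short proof of Schmitt's semistability theorem for the Hilbert compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schmitt's description of the (semi)stable points in the
construction of the Hilbert compactification of the universal moduli space of vector
bundles. The degenerations which decide semistability have reduced limits. This turns the
Hilbert--Mumford weight into a sum of Euler characteristics, and the weight polynomial
becomes a single monomial with an explicit coefficient.
\end{abstract}

\maketitle

\section*{Introduction}
Fix integers $g\ge2$, $r\ge1$, and $\chi$. The semistable vector bundles of rank $r$ and
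Euler characteristic $\chi$ on all smooth curves of genus $g$ have a moduli space lying over
$\mathfrak M_g$. Pandharipande \cite{Pa} completed it over $\overline{\mathfrak M}_g$ by
means of torsion free sheaves on stable curves. If one insists on vector bundles, the curves
must be allowed to become semistable. This approach goes back to Gieseker \cite{Gie} and
Gieseker and Morrison \cite{GM}. It was carried out by Caporaso \cite{Cap} in rank one, by
Nagaraj and Seshadri \cite{NS} for a degeneration to a curve with one node, and by Schmitt
\cite{Sch} in general. Schmitt's space, the Hilbert compactification, is built from the
following data.

Set $\chi_l:=\chi+lr(2g-2)$, let $V$ be a vector space of dimension $\chi_l$, and let
$\fG:=\Gr(V,r)$ be the Grassmannian of its $r$-dimensional quotients. In the Hilbert scheme
of $\fG$, let $\fH$ be the closure of the locus of smooth curves of genus $g$ and degree
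$\chi_l+r(g-1)$. There is an $m(l)\ge1$ such that, for $m\ge m(l)$ and $[C]\in\fH$, one has
$H^1(\Oh_C(m))=0$, the map
\begin{equation}\label{hilb}
S^m{\textstyle\bigwedge^r}V\longrightarrow H^0(\Oh_C(m))
\end{equation}
is onto, and these quotients embed $\fH$ into a Grassmannian. Let $\fL_m$ be the resulting
Pl\"ucker line bundle. Next, Pandharipande's construction supplies the projective coarse
moduli scheme $\fQ$ of quotients $V\otimes\Oh_D\to\F$ on stable curves $D$ of genus $g$ with
$\chi(\F\otimes\omega_D^n)=\chi_{l+n}$, together with an $\SL(V)$-linearized ample line
bundle $\fN$.

For $[C]\in\fH$, write $V\otimes\Oh_C\to\E$ for the restriction of the universal quotient.
If $C$ is semistable, write $\pi\colon C\to D$ for the contraction to its stable model. As
in \cite[Section 2.1]{Sch}, let $\fH^0\subset\fH$ be the open set where $C$ is semistable,
$\pi_*\E$ is a semistable torsion free sheaf generated by $V$, and $V\to H^0(\pi_*\E)$ is
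bijective. Push forward defines a morphism $\fH^0\to\fQ$. Let $\Gamma$ be its graph,
$\widehat\fH\subset\fH\times\fQ$ the closure of $\Gamma$, and $\fL_{a,m}$ the restriction of
$\fL_m\boxtimes\fN^{\otimes a}$ to $\widehat\fH$. The Hilbert compactification is the GIT
quotient of $\widehat\fH$ by $\SL(V)$ for $a\gg0$. It owes its modular meaning to the main
result of \cite{Sch}, which we prove anew.

\begin{Thm*}[Schmitt]
There is an $l_0$ such that the following holds for all $l\ge l_0$ and $m\ge m(l)$.

{\rm i)} A point of $\widehat\fH$ which is $\fL_{a,m}$-semistable for all $a\gg0$ belongs
to $\Gamma$.

{\rm ii)} A point $[C]$ of $\Gamma$ is $\fL_{a,m}$-(semi)stable for all $a\gg0$ if and only
if the pair $(C,\E\otimes\omega_C^{-l})$ is H-(semi)stable
{\rm(}Definition~{\rm\ref{Hstab})}.
\end{Thm*}

H-(semi)stability is a sign condition on certain weight polynomials
$P^{\ua}_{\F^\bullet}(l,m)$ attached to filtrations of $\pi_*\E$. Our main point is that
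part i) does most of the work for part ii). It shows that the one parameter subgroups which
matter degenerate $C$ to a \emph{reduced} curve. The weight filtration of $H^0(\Oh_C(m))$ is
then cut out by local conditions, which are monomial in a basis adapted to the two flags at
a node. One application of Riemann--Roch gives
\begin{equation}\label{monomial}
P^{\ua}_{\F^\bullet}(l,m)=\chi_l\cdot m^2\cdot\Delta,
\end{equation}
where the number $\Delta$, given by \eqref{Delta}, depends neither on $l$ nor on $m$.

\begin{Rem*}
i) Formula \eqref{monomial} makes the uniformity in $l$ and $m$ evident, and it shows that
$m(l)$ can be any bound for \eqref{hilb}. We need none of the following steps of
\cite{Sch}: the study of linear systems on the components of $C$, the optimization over
admissible tuples, the separate treatment of nodal components, the uniformity theorem
\cite[2.2.11]{Sch}, and the comparison \cite{Sch0} of Hilbert and Mumford stability. Like
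\cite{Sch}, we start from Pandharipande's description of the semistable points of $\fQ$.

ii) The polynomial $P^{\ua}_{\F^\bullet}$ is introduced in \cite{Sch} as the minimal weight
of a basis, and this is the meaning it has here. The evaluation printed in the arXiv version
of \cite{Sch}, whose numbering we use, needs two corrections. Remark~\ref{compare} explains
them and matches our formula with Schmitt's term by term.

iii) Part i) rests on known ideas. Reflexive modules on $A_n$-singularities enter this
problem in \cite{NS}, and they are blown up by Balaji, Barik, and Nagaraj
\cite[Section 4]{BBN}; see \cite{GI} for general rational singularities. We only shorten the
argument by working inside the Grassmannian of the sheaf. Counting weights by orders of
vanishing is the method of Mumford \cite{Mum}, used in \cite{Sch} and, for Chow weights of
nodal curves, by Li and Wang \cite{LW}. Lemma~\ref{local} is an elementary form of a
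principle from K-stability: a test configuration with reduced central fibre has a filtration
defined by valuations (compare \cite[Section 5]{BHJ}). We are not aware of an earlier use of
this principle for part ii), or of an earlier statement of \eqref{monomial}.
\end{Rem*}

\subsection*{Notation}
We work over $\C$. On a semistable curve, $\F(n)$ means $\F\otimes\omega^n$. For a component
$Z$, we put $\kappa_Z:=\deg\omega|_Z$ and denote the generic rank of $\F$ on $Z$ by
$\rk_Z\F$. With $\trk\F:=\sum_Z\kappa_Z\rk_Z\F$, one has $\chi(\F(n))=\chi(\F)+n\trk\F$. The
\emph{slope} of a nonzero torsion free sheaf on a stable curve is $\chi(\F)/\trk\F$. The
sheaf is \emph{semistable} if no subsheaf has larger slope. Its subsheaves of equal slope are
then called \emph{destabilizing}; they are semistable and saturated. A filtration
$(U_c)_{c\in\Z}$ of $U$ is increasing, with $U_c=0$ for $c\ll0$ and $U_c=U$ for $c\gg0$. In
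statements on (semi)stability, $(\le)$ means $<$ in the stable and $\le$ in the semistable
case.

\section{Preliminaries}

\subsection{Weights and linearizations}\label{weights}
A one parameter subgroup $\la$ of $\SL(V)$ splits any representation $W$ into the spaces
$W^c$ on which it acts by $t^c$. Put $W_c:=\bigoplus_{c'\le c}W^{c'}$. Let $q\colon W\to U$
be a point of a Grassmannian and $U_c:=q(W_c)$. The \emph{limit} of $q$, meaning
$\lim_{t\to0}q\circ\la(t)$, is the direct sum of the maps $W^c\to U_c/U_{c-1}$. For the
Pl\"ucker line bundle, the Hilbert--Mumford weight is given by
\begin{equation}\label{mu}
-\mu(\la,q)=\sum_c c\cdot\dim U_c/U_{c-1}.
\end{equation}
This is the minimal total weight of a set of weight vectors which maps to a basis of $U$.
A point of a projective scheme with a linearized ample line bundle is (semi)stable if and
only if $\mu\ (\ge)\ 0$ for all nontrivial $\la$ \cite[Theorem 2.1]{GIT}. We recall a
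standard consequence.

\begin{Prop}\label{lex}
Let $X_1,X_2$ be projective $\SL(V)$-schemes with linearized ample line bundles $L_1,L_2$.
For all sufficiently large $a$, a point $(x_1,x_2)$ is (semi)stable for
$L_1\boxtimes L_2^{\otimes a}$ if and only if $x_2$ is semistable and
$\mu(\la,x_1)\ (\ge)\ 0$ for every nontrivial $\la$ with $\mu(\la,x_2)=0$.
\end{Prop}

\begin{proof}
Write $\mu_i:=\mu(\la,x_i)$. Embed $X_i$ by a power of $L_i$ and fix a maximal torus. Cut its
real space of cocharacters into finitely many pointed rational polyhedral cones, on each of
which the weights of either ambient representation keep their order. Both $\mu_i$ are linear
on each cone, whatever the points. Hence (semi)stability, on $X_2$ and on the product, can be
tested on the conjugates of the finitely many primitive generators of the edges. On these,
the integers $|\mu_1|$ have a bound independent of $x_1$. If $a$ exceeds it, then
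$\mu_1+a\mu_2$ has the sign of $\mu_2$ on the test set, unless $\mu_2=0$. So the conditions
are sufficient, and $x_2$ is semistable if $(x_1,x_2)$ is. The second condition is clearly
necessary.
\end{proof}

\subsection{Semistable sheaves and their Grassmannians}
For a coherent sheaf $\F$, let $\Gr(\F,r)$ be the scheme of its locally free quotients of
rank $r$. It is projective over the base and does not change when $\F$ is twisted by a line
bundle.

\begin{Lem}\label{emb}
Let $\F$ be a semistable sheaf of slope $\sigma$ on a stable curve $D$ of genus $g$.

{\rm i)} If $\sigma>g+1$, then $H^1(\F)=0$ and $\F$ is globally generated.

{\rm ii)} If $\sigma>g+4$, then $\Gr(\F,r)\to\Gr(H^0(\F),r)$ is a closed embedding.
\end{Lem}

\begin{proof}
i) Let $\F'\subset\F$ have colength at most one. If $H^1(\F')\ne0$, duality gives a nonzero
map $\F'\to\omega_D$. Its kernel $\K$ satisfies
$\sigma\le\sigma\trk(\F/\K)\le\chi(\F/\K)\le h^0(\omega_D)+1=g+1$, which is absurd. Thus
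$H^1(\F)=0$, and no subsheaf of colength one contains all global sections.

ii) The sheaf $\F(-3)$ is globally generated and $\omega_D^3$ is very ample, so $\Gr(\F,r)$
is a closed subscheme of $\Pe(H^0(\omega_D^3))\times\Gr(H^0(\F(-3)),r)$. The sections of the
very ample bundle $\Oh(r,1)$ on this product are spanned by the elements
$s^r\otimes(f_1\wedge\dots\wedge f_r)$. These restrict to $sf_1\wedge\dots\wedge sf_r$, and
so come from $\bigwedge^rH^0(\F)$.
\end{proof}

The contraction $\pi\colon C\to D$ of a semistable curve satisfies $\pi_*\Oh_C=\Oh_D$,
$R^1\pi_*\Oh_C=0$, and $\pi^*\omega_D=\omega_C$. In particular, $H^1(\omega_C^n)=0$ for
$n\ge2$, and
\begin{equation}\label{R1}
R^1\pi_*\G=0\quad\text{for every globally generated sheaf $\G$.}
\end{equation}
For a family of globally generated bundles $\E$, cohomology and base change for the $\E(n)$,
$n\ge2$, shows that $\pi_*\E$ is flat and commutes with base change (compare
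\cite[Lemma 4]{NS}). This is why $\fH^0$ is open and maps to $\fQ$.

\subsection{One parameter subgroups on the quot scheme}
By construction, the pullback of $\fN$ to the quot scheme of a stable curve $D$ is a positive
multiple of the line bundle with fibres $\det H^0(\F(\tau))$. Here $\tau$ is a multiple of
$10$, chosen large enough for the following result.

\begin{Thm}[{\cite[Theorem 2.1.1]{Pa}}]\label{Pand}
Let $l$ be large, and let $\tau$ be large in terms of $l$. Then, for every stable curve $D$
of genus $g$, a quotient $q\colon V\otimes\Oh_D\to\F$ with Hilbert polynomial
$n\mapsto\chi_{l+n}$ is $\fN$-semistable if and only if $\F$ is a semistable torsion free
sheaf and $V\to H^0(\F)$ is bijective.
\end{Thm}

Choose $l_0$ such that, for $l\ge l_0$, this theorem holds and
$\sigma:=\chi_l/(r(2g-2))>g+4$. From now on, $l\ge l_0$ and $m\ge m(l)$.

A \emph{weighted filtration} of a semistable sheaf $\F$ is a filtration $(\F_c)_{c\in\Z}$
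whose nonzero terms are destabilizing and which satisfies
$\sum_c c\cdot\trk(\F_c/\F_{c-1})=0$. It is \emph{nontrivial} if some term differs from $0$
and $\F$.

\begin{Lem}\label{zero}
Let $q\colon V\otimes\Oh_D\to\F$ be $\fN$-semistable. Then $\mu_\fN(\la,[q])=0$ if and only
if $V_c=H^0(\F_c)$ for a weighted filtration $(\F_c)$ of $\F$. In this case, $V_c$ generates
$\F_c$ and the limit of $[q]$ is semistable. Every weighted filtration comes from some $\la$.
\end{Lem}

\begin{proof}
For any $\la$, let $\F_c$ be the subsheaf generated by $V_c$. By
\cite[Lemmas 4.4.3 and 4.4.4]{HL}, the limit of $q$ is the direct sum of the quotients
$V^c\otimes\Oh_D\to\F_c/\F_{c-1}$, and $-\mu_\fN(\la,[q])$ is a positive multiple of
$\sum_c c\cdot\chi\bigl((\F_c/\F_{c-1})(\tau)\bigr)$.

Suppose the weight is zero. Then an invariant section which is nonzero at $[q]$ is nonzero
at the limit, so the limit is semistable. By Theorem~\ref{Pand}, every nonzero
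$\F_c/\F_{c-1}$ has slope $\sigma$, and $V^c=H^0(\F_c/\F_{c-1})$. Hence the nonzero $\F_c$
are destabilizing, and $h^0(\F_c)\le\dim V_c$ forces $V_c=H^0(\F_c)$. By Lemma~\ref{emb},
$\dim V^c=\sigma\trk(\F_c/\F_{c-1})$. Since $\sum c\dim V^c=0$, the filtration is weighted.

Conversely, the terms of a weighted filtration are globally generated with
$h^0(\F_c)=\sigma\trk\F_c$. So any splitting of the filtration $H^0(\F_c)$ of $V$ defines a
one parameter subgroup of $\SL(V)$, and the above sum equals
$(\sigma+\tau)\sum c\trk(\F_c/\F_{c-1})=0$.
\end{proof}

\subsection{Two flags at a node}\label{flags}
Let $\E$ be a vector bundle of rank $r$ on a nodal curve, filtered by saturated subsheaves
$\E_c$. Let $N$ be a node, with complete local ring $\C[[x,y]]/(xy)$. On either branch, the
generic fibres of the $\E_c$ extend to a filtration by subbundles. We obtain two filtrations
of the fibre $\E|_N$. Any two filtrations of a vector space have a common adapted basis
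(Bruhat decomposition). Let $u_i$ and $v_i$ be the indices at which the $i$-th basis vector
enters the filtrations coming from the $x$-axis and the $y$-axis. Up to order, the pairs
$(u_i,v_i)$ do not depend on the basis, because they are determined by the dimensions of the
intersections of the two filtrations.

\begin{Lem}\label{basis}
The completion of $\E$ at $N$ has a basis $e_1,\dots,e_r$ with the following property. Give
$xe_i$, $ye_i$, and $e_i$ the weights $u_i$, $v_i$, and $\max\{u_i,v_i\}$, respectively. Then
the completion of $\E_c$ is generated by those of these elements which have weight at most
$c$.
\end{Lem}

\begin{proof}
On each branch, extend the common basis to a frame adapted to the subbundles. The two frames
agree at $N$, so they glue. Since $\E_c$ is saturated, $\sum f_ie_i$ belongs to it if and
only if it does so generically. This means that $f_i\in(y)$ whenever $u_i>c$, and
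$f_i\in(x)$ whenever $v_i>c$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{The curves lying over semistable quotients}
In view of Proposition~\ref{lex}, part i) of the Main Theorem follows from

\begin{Thm}\label{proper}
If $([C],[q])\in\widehat\fH$ and $[q]$ is $\fN$-semistable, then $([C],[q])\in\Gamma$. In
particular, $C$ is reduced.
\end{Thm}

\begin{proof}
Smooth curves are dense in $\Gamma$. So there is a map from a smooth pointed curve $(B,0)$ to
$\widehat\fH$ which sends $0$ to the given point and $B^*:=B\setminus\{0\}$ to smooth curves
in $\Gamma$. Let $X\subset\fG\times B$ be the corresponding flat family, so that $X_0=C$.
After a finite base change and shrinking $B$, the family $X|_{B^*}$ extends to a family
$S\to B$ of stable curves, and the universal quotient on it extends to a $B$-flat quotient
$V\otimes\Oh_S\to\F_S$. As $\fQ$ is separated, the special fibre $V\otimes\Oh_D\to\F$
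represents $[q]$. By Theorem~\ref{Pand}, $\F$ is semistable and $V=H^0(\F)$.

The proper morphism $\Gr(\F_S,r)\to\fG\times B$ is a closed embedding, since it is one on
every fibre by Lemma~\ref{emb}. Over $B^*$, its image is $X|_{B^*}$. By flatness, $X$ is the
closure of $X|_{B^*}$ in $\Gr(\F_S,r)$. In particular, there is a morphism $X\to S$. It is an
isomorphism away from the nodes of $D$, because $\F_S$ is locally free of rank $r$ there.

At a node of $D$, the complete local ring of $S$ is $A=\C[[x,y,t]]/(xy-t^n)$, with $t$ a
parameter on $B$. The completed stalk $M$ of $\F_S$ has depth two, so it is reflexive. It
follows that
\[
M\cong\bigoplus_{i=1}^r\,(x,t^{\beta_i}),\qquad 0\le\beta_i<n.
\]
We recall the classical argument \cite{Her}. The ring $A$ consists of the invariants of
$\Z/n$ acting on $R=\C[[\xi,\eta]]$ with weights $(1,-1)$, where $x=\xi^n$, $y=\eta^n$,
$t=\xi\eta$. The reflexive $R$-module $(M\otimes_AR)^{\vee\vee}$ is free and has a basis of
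eigenvectors. Its module of invariants is reflexive and agrees with $M$ off the closed point,
so it equals $M$. Thus $M$ is a sum of eigenspaces of $R$, and these are the modules
$\xi^{n-\beta}A+\eta^\beta A\cong(x,t^\beta)$.

These generators embed $\Gr(M,r)$ into $\Gr(A^{2r},r)$. They identify $X\times_S\Spec A$ with
the closure in $(\Pe^1_A)^r\subset\Gr(A^{2r},r)$ of the graph of the functions
$x/t^{\beta_i}$. Closure commutes with flat base change, so we may compute it over
$\C[x,y,t]/(xy-t^n)$. Let $0=n_0<\dots<n_{s+1}=n$ be the distinct numbers among
$0,\beta_1,\dots,\beta_r,n$, and put $z_k:=x/t^{n_k}$. Then $z_0=x$, $z_{s+1}^{-1}=y$, and
$z_k=t^{n_{k+1}-n_k}z_{k+1}$. At a point of the closure, take the largest $k\le s$ for which
$z_k$ is regular. Then $z_0,\dots,z_k$ and $z_{k+1}^{-1},\dots,z_{s+1}^{-1}$ are regular
there. Hence the closure is covered by the charts
\[
\Spec\C[t,z_k,z_{k+1}^{-1}]\ \cong\ \{z\cdot z'=t^{n_{k+1}-n_k}\}\subset\mathbb A^3,
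\qquad k=0,\dots,s.
\]
Setting $t=0$, we see that the node has been replaced by a reduced chain of $s$ projective
lines. So $C$ is semistable, and the induced map $\pi\colon C\to D$ is its contraction.

Finally, the tautological quotient $\pi^*\F\to\E$ gives a map $\F\to\pi_*\E$ which is
compatible with $V$ and bijective off the nodes. It is injective, because $\F$ is torsion
free. By \eqref{R1}, $\chi(\pi_*\E)=\chi(\E)=\chi_l=\chi(\F)$, so it is an isomorphism. Thus
$[C]$ lies in $\fH^0$ and maps to $[q]$.
\end{proof}

\subsection{Computation of the weights}
Let $[C]\in\fH^0$, and let $(\F_c)$ be a weighted filtration of $\F:=\pi_*\E$. Choose $\la$
with $V_c=H^0(\F_c)$, as in Lemma~\ref{zero}. Let $\E_c$ be the image of $\pi^*\F_c\to\E$,
that is, the subsheaf generated by $V_c$.

\subsubsection*{The invariant $\Delta$}
As observed in \cite[2.2.2]{Sch}, $\E_c$ is saturated. Indeed, let $\E_c'$ be its saturation.
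The subsheaves $\F_c\subset\pi_*\E_c\subset\pi_*\E_c'$ of $\F$ agree generically and the
first is saturated, so they coincide. By \eqref{R1}, $\pi_*(\E_c'/\E_c)=0$. As $\E_c'/\E_c$
has finite length, it vanishes.

Hence Section~\ref{flags} applies. For a component $Z$ of $C$, put
\[
d_Z:=\deg\E|_Z,\qquad w_Z:=\sum_c c\cdot\rk_Z(\E_c/\E_{c-1}).
\]
For a branch $b$ of a node, choose the coordinates so that $b$ is the $x$-axis, and put
\[
\delta_{b,i}:=\max\{v_i-u_i,0\},\qquad i=1,\dots,r.
\]
If $b$ lies on $Z$, then $\sum_iu_i=w_Z$. We define
\begin{equation}\label{Delta}
\Delta:=\sum_Zd_Zw_Z+\frac12\sum_b\sum_{i,j=1}^r\min\{\delta_{b,i},\delta_{b,j}\},
\end{equation}
where $b$ runs through both branches of all nodes of $C$. Since $\kappa_Z=0$ on the
contracted components,
\begin{equation}\label{balance}
\sum_Z\kappa_Zw_Z=\sum_cc\cdot\trk(\F_c/\F_{c-1})=0.
\end{equation}
Therefore $\Delta$ does not change when $\E$ and the $\F_c$ are twisted by a power of
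$\omega$. If the indices at which the filtration jumps are multiplied by a positive number,
then so is $\Delta$.

\subsubsection*{The weight filtration is local}
Put $W:=S^m\bigwedge^rV$ and $\cL:=(\det\E)^m=\Oh_C(m)$. Let $U_c\subset H^0(\cL)$ be the
image of $W_c$, and let $\G_c\subset\cL$ be the subsheaf which it generates. Thus
\begin{equation}\label{Gc}
\G_c=\sum_{c_1+\dots+c_{rm}\le c}
\operatorname{im}\bigl(\E_{c_1}\otimes\dots\otimes\E_{c_{rm}}\longrightarrow\cL\bigr).
\end{equation}

\begin{Lem}\label{local}
For all $c$, we have $U_c=H^0(\G_c)$ and $H^1(\G_c)=0$.
\end{Lem}

\begin{proof}
By Lemma~\ref{emb}, each $\F_c(-2)$ is globally generated. So \eqref{Gc} exhibits $\G_c$ as
a quotient of a sum of copies of $\omega_C^{2rm}$, whence $H^1(\G_c)=0$.

Let $C_0$ be the limit of the curves $C_t:=C\cdot\la(t)$. By Lemma~\ref{zero}, the limit of
our point in $\widehat\fH$ lies over a semistable point of $\fQ$. So $C_0$ is reduced, by
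Theorem~\ref{proper}.

Clearly $U_c\subset H^0(\G_c)$, with equality for $c\gg0$. By descending induction, it is
enough to show that an element $f\in W^c$ with $f|_C\in H^0(\G_{c-1})$ satisfies
$f|_C\in U_{c-1}$. By Section~\ref{weights}, applied to \eqref{hilb}, the latter condition
means $f|_{C_0}=0$.

View the elements of $W$ as forms of degree $m$, and let $(f_i)$ be a basis of $W_{c-1}$
consisting of weight vectors. Locally on $C$, the form $f$ is a combination of the $f_i$ with
regular coefficients. Since $C$ is compact, there is a constant $K$ with
$|f|\le K\sum_i|f_i|$ on the affine cone over $C$. Now $f$ has weight $c$, and the $f_i$ have
weight at most $c-1$. Therefore
\[
|f|\le K\,|t|\sum_i|f_i|\qquad\text{on the cone over $C_t$, for }0<|t|\le1.
\]
By flatness, each point of $C_0$ is a limit of points of $C_t$ with $t\to0$. So $f$ vanishes
at each point of $C_0$. As $C_0$ is reduced, $f|_{C_0}=0$.
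\end{proof}

\begin{Thm}\label{formula}
For every $m\ge m(l)$, we have $-\mu_{\fL_m}(\la,[C])=m^2\Delta$.
\end{Thm}

\begin{proof}
By \eqref{mu} and Lemma~\ref{local}, the left hand side is
$\sum_cc\cdot\chi(\G_c/\G_{c-1})$. We read off the $\G_c$ from \eqref{Gc}. At a smooth point
of $C$ on the component $Z$, the $\E_c$ are subbundles. So there $\G_c=\cL$ for $c\ge mw_Z$,
and $\G_c=0$ otherwise.

At a node, trivialize $\cL$ by $(e_1\wedge\dots\wedge e_r)^m$, with $e_i$ as in
Lemma~\ref{basis}. A nonzero product of $rm$ generators from that lemma uses each index $i$
exactly $m$ times and equals $\pm x^k$ or $\pm y^k$. Hence $\G_c$ is a monomial ideal. Let
$b\subset Z$ be the $x$-axis. A factor $e_i$ has weight $u_i+\delta_{b,i}$, and replacing it
by $xe_i$ saves $\delta_{b,i}$. Let $\eps_{b,1}\ge\dots\ge\eps_{b,rm}$ be the list of the
$\delta_{b,i}$, each repeated $m$ times. Making the $k$ largest savings, we find, for all
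$k\ge0$,
\begin{equation}\label{xk}
x^k\in\G_c\iff c\ge mw_Z+\varphi_b(k),\qquad\text{where }\
\varphi_b(k):=\sum_{p>k}\eps_{b,p}.
\end{equation}

Let $\K\subset\cL$ consist of the sections which vanish to order at least $rm+1$ on every
branch of every node. Our sum is the sum of the corresponding ones for the induced
filtrations of $\K$ and $\cL/\K$. Let $g_Z$ be the geometric genus of $Z$ and $\nu_Z$ the
number of branches on it, so that $\kappa_Z=2g_Z-2+\nu_Z$. The sheaf $\K$ is a direct sum of
line bundles on the normalized components. The summand on $Z$ is concentrated in weight
$mw_Z$ and contributes
\[
mw_Z\bigl(md_Z+1-g_Z-(rm+1)\nu_Z\bigr).
\]
At each node, $\cL/\K$ has the adapted basis $1,x,\dots,x^{rm},y,\dots,y^{rm}$. Share the
weight of $1$ equally between the two branches. By \eqref{xk}, a branch $b\subset Z$ then
contributes
\[
\bigl(rm+\tfrac12\bigr)mw_Z+\tfrac12\varphi_b(0)+\sum_{k\ge1}\varphi_b(k)
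=\bigl(rm+\tfrac12\bigr)mw_Z+\sum_p\bigl(p-\tfrac12\bigr)\eps_{b,p}.
\]
Adding up, we obtain
\[
m^2\sum_Zd_Zw_Z-\frac m2\sum_Z\kappa_Zw_Z+\frac12\sum_b\sum_p(2p-1)\eps_{b,p}.
\]
The middle term vanishes by \eqref{balance}. Since the $\eps_{b,p}$ decrease,
\[
\sum_p(2p-1)\eps_{b,p}=\sum_{p,p'}\min\{\eps_{b,p},\eps_{b,p'}\}
=m^2\sum_{i,j}\min\{\delta_{b,i},\delta_{b,j}\}.\qedhere
\]
\end{proof}

\subsection{H-semistability}
Keep $[C]\in\fH^0$ and put $E:=\E(-l)$. For every $l'\ge l_0$, the pair $(C,E(l'))$ defines
a point of the scheme $\fH^0$ formed with $l'$ in place of $l$. Indeed, $C\subset\fG$ factors
through $\Gr(\pi_*E,r)$, which embeds into $\Gr(H^0(E(l')),r)$ by Lemma~\ref{emb}. Moreover,
a smoothing of $(C,\E)$, twisted by the relative dualizing sheaf to the power $l'-l$, smooths
the new embedded curve, because $H^1(E(l'))=0$. So we may fix $(C,E)$ and let $l\ge l_0$ vary.

Let $\F^\bullet\colon0=\F^0\subsetneq\F^1\subsetneq\dots\subsetneq\F^{k+1}=\pi_*E$ be a
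maximal chain of destabilizing subsheaves, and let $\ua\in\Q_{\ge0}^k$. Following \cite{Sch},
split the flag of the spaces $H^0(\F^j(l))$ in $V=H^0(E(l))$, and give the $j$-th piece the
weight
\[
\gamma_j(l):=\sum_{i=1}^k\alpha_i\,h^0(\F^i(l))-\chi_l\sum_{i=j}^k\alpha_i,
\qquad j=1,\dots,k+1.
\]
Schmitt's polynomial $P^{\ua}_{\F^\bullet}(l,m)$ is, for large $m$, the minimal total weight
of a set of weight vectors in $S^m\bigwedge^rV$ which maps to a basis of
$H^0\bigl((\det E(l))^m\bigr)$.

\begin{Def}[{\cite[2.2.10]{Sch}}]\label{Hstab}
The pair $(C,E)$ is \emph{H-(semi)stable} if $\pi_*E$ is a semistable torsion free sheaf and
if, for every $\F^\bullet$ and every $\ua\ne0$ as above, the following holds for all
sufficiently large $l$:
\[
P^{\ua}_{\F^\bullet}(l,m)\ (\le)\ 0\qquad\text{for }m\gg0.
\]
\end{Def}

\begin{proof}[Proof of part {\rm ii)} of the Main Theorem]
By Theorem~\ref{Pand}, a point of $\Gamma$ lies over a semistable point of $\fQ$.
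Proposition~\ref{lex}, Lemma~\ref{zero}, and Theorem~\ref{formula} therefore show that it is
$\fL_{a,m}$-(semi)stable for all $a\gg0$ if and only if
\begin{equation}\label{criterion}
\Delta\ (\le)\ 0\quad\text{for every nontrivial weighted filtration of $\pi_*E$.}
\end{equation}

On the other hand, $h^0(\F^i(l))=\chi_l\trk\F^i/(r(2g-2))$. Hence
$\gamma_j(l)=\chi_l\gamma_j$, where the $\gamma_j$ do not depend on $l$. They are determined
by
\[
\gamma_{j+1}-\gamma_j=\alpha_j\qquad\text{and}\qquad
\sum_j\gamma_j\trk(\F^j/\F^{j-1})=0.
\]
Everything is homogeneous in $\ua$, so we may take the $\gamma_j$ to be integers. Placing
$\F^j/\F^{j-1}$ in degree $\gamma_j$ gives a weighted filtration, which is nontrivial if
$\ua\ne0$. Every nontrivial weighted filtration arises in this way: refine it to a maximal
chain and put $\alpha_j=0$ at the new steps. Let $\Delta$ be the invariant of this filtration.
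Theorem~\ref{formula}, applied with the weights $\chi_l\gamma_j$, gives
\[
P^{\ua}_{\F^\bullet}(l,m)=\chi_l\,m^2\Delta\qquad\text{for all $l\ge l_0$ and $m\ge m(l)$.}
\]
This is \eqref{monomial}. As $\chi_l>0$, H-(semi)stability is equivalent to
\eqref{criterion} as well.
\end{proof}

\begin{Rem}
If $\pi_*E$ is stable, condition \eqref{criterion} is empty. If $C$ is irreducible, then
$w_C=0$ by \eqref{balance}. So $\Delta\ge0$, with equality exactly when the two flags agree at
every node. Thus a semistable bundle on an irreducible stable curve is H-semistable if and
only if all its destabilizing subsheaves are subbundles. On a smooth curve, one recovers
Mumford's (semi)stability.
\end{Rem}

\begin{Rem}\label{compare}
We compare our count with that of \cite[Section 2.2]{Sch}, taking all $\alpha_j>0$ and using
the weights $\gamma_j(l)$. For a node $N$ on a component $Z$, Schmitt considers the vanishing
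order $o_N$ of a general section in $\bigwedge^rV$ of the least weight $w_Z$, and the minimal
weight $w^{N,o}$ of a section vanishing to order $o\le o_N$. By Lemma~\ref{basis}, $o_N$ is
the number of positive $\delta_{b,i}$ on the corresponding branch $b$, and
$w^{N,o}=w_Z+\varphi_b(mo)/m$. His polynomial is assembled as
\[
\sum_Zmw_Z\Bigl(m\bigl(d_Z-\sum_{b\subset Z}o_N\bigr)+1-g_Z\Bigr)
+\sum_b\sum_{o=1}^{o_N}\sum_{i=1}^m\bigl(iw^{N,o-1}+(m-i)w^{N,o}\bigr)
-m\sum_Nw^{N,0}.
\]
The innermost summand is $mw_Z+\varphi_b(mo-i)$, the weight of $x^{mo-i}$ in \eqref{xk}. So
this expression is the sum evaluated in Theorem~\ref{formula}. Its further evaluation in the
arXiv version has to be corrected in two places.

i) The sum over $i$ equals $m^2w^{N,o}+\binom{m+1}2(w^{N,o-1}-w^{N,o})$. It is printed with
the coefficients $m$ and $\binom m2$. The correction is necessary. Take a stable curve with
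two smooth components $Z,Z'$, and a line bundle $E$ for which $E|_Z(-Z\cap Z')$ is
destabilizing. This is the only proper destabilizing subsheaf, and \eqref{Delta} gives
$\Delta=0$, so the point is semistable. The printed coefficients would give the positive
leading term $-\#(Z\cap Z')\,\gamma_1(l)\,m^2$.

ii) The numbers $o_N$ and $w^{N,o}$ are computed there from the ranks of the $\E_c$ and the
dimensions of their images in $\E|_N$. In general, one needs the relative position of the two
flags. For $r=2$ and $u=(\gamma_1(l),\gamma_2(l))$, the choices
$v=(\gamma_2(l),\gamma_3(l))$ and $v=(\gamma_3(l),\gamma_2(l))$ give the same ranks and
dimensions, but $o_N=2$ and $o_N=1$.
\end{Rem}

\end{document}
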